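\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\slz}{\mathrm{SL}_2(\ZZ)}
\newcommand{\pgl}{\mathrm{PGL}_3(\CC)}
\newcommand{\uconf}{\mathrm{UConf}}
\newcommand{\id}{\mathrm{Id}}

\title[Choosing points on cubic plane curves]{Choosing points on cubic plane curves:\\ short proofs by fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R10; Secondary 55R80, 55M35, 14H50.}

\begin{document}

\begin{abstract}
A continuous choice of 9 distinct points on all smooth cubic plane curves can be deformed, without collisions, to the choice of the flexes. No continuous choice of 18 points exists, and in infinitely many higher degrees there are choices that cannot be deformed to torsion points. We give short, self-contained proofs of these statements, which are the main theorems of a paper of Banerjee and Chen. The key step locates a fixed point for a group action on the universal cover of a configuration space.
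\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic plane curve carries several distinguished finite sets, the best known being its 9 flexes and its 27 sextatic points. These sets move continuously with the curve. Farb (see \cite{BC,Farb}) asked whether topology allows anything else.

\begin{quest}\label{question}
For a given $n$, can every continuous way of choosing $n$ distinct points on all smooth cubic plane curves be deformed to one that is known from algebraic geometry?
\end{quest}

Here is the precise setting. Write $\x\subset\CC P^9$ for the space of nonsingular ternary cubic forms up to scale, and $C_F$ for the curve $F=0$. A \emph{multisection} of degree $n$ is a continuous section $\sigma$ of the bundle over $\x$ with fiber $\uconf_n(C_F)$, the space of $n$-element subsets of $C_F$. Homotopies are always taken through multisections, so the $n$ points stay distinct at all times. We call $\sigma$ \emph{connected} if its \emph{associated cover} $\{(F,x): x\in\sigma(F)\}$ is connected.

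Take a flex as the identity of $C_F$, so that the flexes are the 3-torsion points. A point $x$ has \emph{type $3m$} if $3x$ has order exactly $m$. This does not depend on the flex chosen, and the number of such points is
$$9J_2(m),\qquad\text{where } J_2(m)=m^2\prod_{p\mid m,\ p\text{ prime}}(1-p^{-2}).$$
Choosing all points of type $3m$, for $m$ in a finite set $I$, gives a \emph{torsion multisection}. These are the algebraic constructions meant in Question \ref{question}. They go back to Maclaurin, Cayley and Gattazzo; see \cite[Section 6]{BC}.

The earliest topological restriction is the following.

\begin{thm}[Chen \cite{Chen}]\label{old}
The degree of every multisection is divisible by $9$.
\end{thm}

Our subject is the four main theorems of Banerjee and Chen. The first two answer Question \ref{question} positively in the lowest remaining degrees.

\begin{thm}[{\cite[Theorem 1.4]{BC}; see Remark \ref{history}}]\label{9}
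Up to homotopy, the flexes form the only multisection of degree $9$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{BC}}]\label{18}
No multisection has degree $18$.
\end{thm}

The other two answer it negatively in infinitely many degrees.

\begin{thm}[{\cite[Theorem 1.8]{BC}}]\label{connected}
If $m\ge4$, then some connected multisection of degree $18J_2(m)$ is homotopic to no torsion multisection.
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{BC}}]\label{general}
Let $I$ be a finite set of positive integers, and let $k_m$, for $m\in I$, be positive integers, not all equal to $1$, with $k_m=1$ whenever $m\le3$. Then some multisection of degree $9\sum_{m\in I}k_mJ_2(m)$ is homotopic to no torsion multisection.
\end{thm}

\begin{rem}[\textbf{Earlier proofs}]\label{history}
Banerjee and Chen use the Dolgachev--Libgober computation of $\pi_1(\x)$, twisted cohomology of subgroups of $\slz$, and an Euler class computed with a spectral sequence. In degree 9 they obtain a homotopy during which points may collide. As Shi points out \cite[Remark 2.1]{Shi}, the transversality argument of \cite[Proposition 2.7]{BC} does not remove the collisions; see also \cite[Section 2]{Yao}. Yao \cite{Yao} extended Theorem \ref{18} to all degrees $36k+18$ by means of an equation in Artin's braid group.

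The closest earlier work is that of Shi \cite{Shi}, who answers Question \ref{question} in every degree and proves Theorem \ref{9} as stated above \cite[Theorem 7.2]{Shi}. Shi's method converts multisections into splittings of extensions by torus braid groups, finds constant representatives over three finite subgroups, and glues them along the amalgam $\slz=C_4*_{C_2}C_6$. We do not attempt that full classification. Our point is that the four theorems above need none of these steps.
\end{rem}

\begin{rem}[\textbf{Strategy}]
Let $T$ be the torus and $V$ its group of 3-torsion points. A multisection makes $V\rtimes\slz$ act on the universal cover of $\uconf_n(T)$, which is contractible. To deform the multisection to a torsion one, it is enough to find a fixed point of this action. When $n=9$, Smith's theorem shows that the fixed set of $V$ is a plane. The matrix $-\id$ acts on this plane as a half-turn, and its center is the point we want. Collisions cannot occur, since we never leave the configuration space.

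Theorem \ref{18} comes from counting fixed points of elements of order 6. Theorems \ref{connected} and \ref{general} come from a single explicit formula.

Besides classical facts on elliptic curves and basic algebraic topology, we quote only the asphericity of $\uconf_n(T)$ and the existence of equivariant triangulations. The case of Smith's theorem that we need is proved in the text.
\end{rem}

\begin{rem}[\textbf{Sources of the ideas}]
The equivariant description in Section \ref{model} is Shi's affine model \cite[Lemma 2.3]{Shi}. The lifting in Proposition \ref{action}, and Lemma \ref{labels} in the case of translations, follow Chen \cite{Chen}. The centrality of $-\id$ is exploited through cocycles in \cite{BC,Yao}, and the idea that short orbits of finite-order elements restrict the degree is in \cite{Shi}. Applying Smith's theorem on a contractible cover is a classical device; see Conner--Raymond \cite{CR}, Avramidi \cite{Av}, and, for Teichm\"uller space, Fenchel \cite{Fenchel}. Lemma \ref{labels} and Proposition \ref{not torsion} are in the spirit of Nielsen's fixed point classes. Splitting torsion points along tangent vectors is the idea of \cite[Section 7]{BC}, and our formula for the vector is suggested by Tate's normal form for an elliptic curve with a point of order at least 4.
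\end{rem}

Section \ref{model} rewrites multisections as equivariant maps, and Section \ref{fixed} sets up the action on the universal cover. Theorems \ref{9} and \ref{18} are proved in Section \ref{rigid}. Section \ref{vectors} constructs the tangent vectors with which Theorems \ref{connected} and \ref{general} are proved in Section \ref{flexible}.

\section*{Notations}
\begin{enumerate}
\item $T=\RR^2/\ZZ^2$, and $V=\frac13\ZZ^2/\ZZ^2$, which acts on $T$ by translations.
\item $G=V\rtimes\slz$ is the group of maps $x\mapsto Ax+v$ of $T$, with $A\in\slz$ and $v\in V$.
\item $U_n=\uconf_n(T)$, and $q:Z_n\to U_n$ is its universal cover.
\item $O_m=\{x\in T: 3x\text{ has order }m\}$. In particular $O_1=V$.
\item $Q=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ and $R=\left[\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right]$. They satisfy $Q^2=R^3=-\id$ and $\det(\id-R)=1$.
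\end{enumerate}

\section{Multisections and equivariant maps}\label{model}

We begin by passing to a cover of $\x$ over which every cubic is identified with $T$. Let $\HH$ be the upper half plane.

\begin{defn}[\textbf{Marking}]
A uniformization of $C_F$ is a biholomorphism $\psi:\CC/\Lambda\to C_F$ that sends $0$ to a flex, where $\Lambda$ is a lattice. A marking of $C_F$ is a map $\phi:T\to C_F$ of the form $\phi(a,b)=\psi(a+b\tau)$, where $\tau\in\HH$ and $\psi$ is a uniformization with $\Lambda=\ZZ+\tau\ZZ$.
\end{defn}

Equivalently, a marking is a choice of a flex and of an oriented basis of $H_1(C_F;\ZZ)$. Let $M$ be the space of marked cubics $\mu=(F,\phi)$. Flexes and periods vary continuously with $F$, so $M$ is a cover of $\x$, and the markings trivialize the family of cubics over $M$. Since the flexes of $C_F$ are the points of $\phi(V)$, the action
$$g\cdot(F,\phi)=(F,\phi\circ g^{-1})$$
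of $G$ is simply transitive on each fiber of $M\to\x$.

\begin{lem}\label{M}
$M$ is connected and $\pi_1(M)\cong\ZZ/3$.
\end{lem}
\begin{proof}
The Weierstrass embedding of $\CC/(\ZZ+\tau\ZZ)$ gives a marked cubic $\mu_\tau$ depending continuously on $\tau$. Every embedding of this curve as a plane cubic with a flex at $0$ is given by the complete linear system $|3\cdot[0]|$. It therefore differs from the Weierstrass embedding by a unique projective transformation. Thus $(h,\tau)\mapsto h\cdot\mu_\tau$ is a continuous bijection $\pgl\times\HH\to M$. Both sides are manifolds of dimension 18, so it is a homeomorphism.
\end{proof}

The formula
$$f(F,\phi)=\phi^{-1}(\sigma(F))$$
identifies multisections $\sigma$ of degree $n$ with continuous $G$-equivariant maps $f:M\to U_n$, and homotopies of multisections with equivariant homotopies. We use this identification from now on. A torsion multisection becomes the constant map with value $\bigcup_{m\in I}O_m$. In particular, the flexes become the constant map with value $V$.

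\section{Multisections and fixed points}\label{fixed}

\subsection{Two classical results}
Fadell and Neuwirth \cite[Corollary 2.2]{FN} showed that the space of ordered $n$-tuples of distinct points of $T$ is aspherical. Indeed, it is an iterated fiber bundle over $T$ whose fibers are punctured tori. Hence \emph{the manifold $Z_n$ is contractible}.

The second result is a case of Smith's theorem. We include its standard proof; see \cite[Chapter III]{Bredon}.

\begin{thm}[Smith]\label{smith}
If $(\ZZ/3)^r$ acts smoothly on a contractible manifold, then the fixed set has the $\FF_3$-homology of a point. In particular, it is nonempty and connected.
\end{thm}
\begin{proof}
A smooth action of a finite group preserves a triangulation \cite{Illman}. After barycentric subdivision, an element that preserves a simplex fixes it pointwise. By taking fixed sets of the $r$ generators in turn, we reduce to a single $g$, with $g^3=1$, acting in this way on a finite-dimensional $\FF_3$-acyclic complex $Y$.

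Let $C$ and $C'$ be the augmented chain complexes of $Y$ and $Y^g$ over $\FF_3$, and put $t=g-1$. In each degree, $C$ is the direct sum of $C'$ and a free module over $\FF_3[t]/(t^3)$. For $e=1,2$ we thus have an exact sequence of complexes
$$0\to C'\oplus t^{3-e}C\to C\xrightarrow{\ t^e\ }t^eC\to0.$$
As $C$ has no homology,
$$H_{k+1}(t^eC)\cong H_k(C')\oplus H_k(t^{3-e}C).$$
The left side vanishes for large $k$. By descending induction on $k$, all these groups vanish. So $C'$ has no homology.
\end{proof}

\subsection{The action defined by a multisection}
For the rest of this section, fix a multisection $f:M\to U_n$.

\begin{prop}\label{action}
There are a lift $\tilde f:M\to Z_n$ of $f$ and a smooth action of $G$ on $Z_n$ for which $\tilde f$ and $q$ are both equivariant.
\end{prop}
\begin{proof}
Through $f_*$, the group $\pi_1(M)\cong\ZZ/3$ acts on $Z_n$ by deck transformations. It has a fixed point by Theorem \ref{smith}, so $f_*$ is trivial and a lift $\tilde f$ exists.

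Fix $\mu_0\in M$. For $g\in G$, let $\tilde g:Z_n\to Z_n$ be the lift of the diffeomorphism $g$ of $U_n$ that takes $\tilde f(\mu_0)$ to $\tilde f(g\mu_0)$. Since $M$ is connected, $\tilde g\circ\tilde f=\tilde f\circ g$. No other lift of $g$ has this property, so $g\mapsto\tilde g$ is an action.
\end{proof}

Since $Z_n$ is simply connected, we can write $q(z)=\{x_1(z),\dots,x_n(z)\}$ with continuous maps $x_i:Z_n\to T$. We call $1,\dots,n$ the \emph{labels}. The group $G$ permutes them according to the rule
$$x_{gi}(gz)=g\,x_i(z).$$

\begin{lem}\label{labels}
An element $g\ne1$ of finite order in $G$ fixes at most as many labels as it fixes points of $T$.
\end{lem}
\begin{proof}
Write $gx=Ax+v$, and fix one $\langle g\rangle$-orbit in $Z_n$. For each label $i$ fixed by $g$, lift $x_i$ to $y_i:Z_n\to\RR^2$. Then
$$y_i(gz)=Ay_i(z)+b_i$$
for a constant $b_i\in\RR^2$ lying over $v$. The average $a_i$ of $y_i$ over the chosen orbit satisfies $a_i=Aa_i+b_i$, so its image in $T$ is fixed by $g$. We show that different labels give different images.

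Suppose that $i\ne j$ give the same image. After adding an integer vector to $y_j$, we have $a_i=a_j$ and hence $b_i=b_j$. The map $w=y_i-y_j$ has no zeros and satisfies $w(gz)=Aw(z)$. Here $A\ne\id$, because $g\ne1$ has a fixed point in $T$. As $A$ has finite order and determinant 1, we may identify $\RR^2$ linearly with $\CC$ so that $A$ is multiplication by some $\omega\ne1$.

Since $Z_n$ is simply connected, $w$ has a continuous logarithm $\ell$. The difference $\ell(gz)-\ell(z)$ is a constant $c$ with $e^c=\omega$. Summing this difference over the orbit gives $c=0$, a contradiction.
\end{proof}

A nontrivial translation fixes no point of $T$. So \emph{$V$ acts freely on the labels}, which also recovers Theorem \ref{old}.

\section{Proofs of Theorems \ref{9} and \ref{18}}\label{rigid}

\subsection{Proof of Theorem \ref{9}: Nine points deform to the flexes}
Let $f$ be a multisection of degree 9, and let $G$ act on $Z_9$ as in Proposition \ref{action}.

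\medskip
\noindent\textbf{Step 1: The fixed set of $V$ is a plane.}
A $V$-invariant set of nine points of $T$ is a coset $x+V$. So the fixed set $U_9^V$ is the torus $T/V=\RR^2/\frac13\ZZ^2$. The group $V$ acts by automorphisms of the cover $q^{-1}(U_9^V)\to U_9^V$, and therefore $Z_9^V$ is a union of components of this cover.

By Theorem \ref{smith}, $Z_9^V$ is exactly one component. It is thus the cover $\RR^2/L$ for some subgroup $L\le\frac13\ZZ^2$. The same theorem gives $L/3L=H_1(Z_9^V;\FF_3)=0$. Hence $L=0$ and $Z_9^V=\RR^2$.

\medskip
\noindent\textbf{Step 2: $G$ fixes a point of this plane.}
Since $V$ is normal in $G$, the group $\slz$ preserves $Z_9^V=\RR^2$. The element $-\id$ acts there by a lift of the negation map of $T/V$, that is, by $y\mapsto b-y$ for some $b$. So it has exactly one fixed point $z_0$ in $Z_9^V$. Because $-\id$ is central in $\slz$, this point is fixed by $\slz$, and hence by $G$.

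Write $q(z_0)=x+V$. This coset is invariant under $R$, so $R$ fixes $3x\in T$. Since $\det(\id-R)=1$, we get $3x=0$. Thus $q(z_0)=V$.

\medskip
\noindent\textbf{Step 3: The homotopy.}
Both $\tilde f$ and the constant map with value $z_0$ are equivariant maps $M\to Z_9$. In other words, they are sections of the bundle $(M\times Z_9)/G\to\x$. Its base is a manifold and its fiber is contractible, so any two of its sections are homotopic through sections. Composing such a homotopy with $q$ gives an equivariant homotopy in $U_9$ from $f$ to the constant map with value $V$, which is the multisection of flexes. \qed

\subsection{Proof of Theorem \ref{18}: Eighteen points are too many}
Suppose that a multisection has degree 18. The labels form two $V$-orbits, and $G$ permutes these two orbits. In any action on a set with two elements, $R$ acts as $R^3=Q^2$ does, and so acts trivially. Hence every label is fixed by one of the nine elements
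$$x\mapsto Rx+v,\qquad v\in V.$$
Since $\det(\id-R)=1$, each of these elements has exactly one fixed point in $T$. In particular, each is conjugate to $R$ by a translation of $T$ and has order 6. By Lemma \ref{labels}, together they fix at most 9 labels. But there are 18 labels. \qed

\begin{rem}[\textbf{Other degrees}]
The same count recovers all the degree restrictions of \cite[Theorem 1.2(i)]{Shi}. In degree $9d$, it shows that $R$, $R^2$ and $R^3$ preserve at most $1$, $3$ and $4$ of the $d$ orbits of $V$, these numbers being the values of $\det(\id-R^j)$. So for $j=1,2,3$, the number $e_j$ of $j$-cycles of $R$ on the set of orbits is $0$ or $1$. The number of orbits moved by $-\id$ is $d-e_1-3e_3$. It is congruent to $2e_2$ modulo 6, and it is divisible by 4 because $Q$ permutes these orbits in 4-cycles. Therefore $d\equiv e_1+3e_3+8e_2\pmod{12}$, that is,
$$d\equiv0,1,3,4,8,9\text{ or }11\pmod{12}.$$
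\end{rem}

\section{An algebraic construction of tangent vectors}\label{vectors}

Let $\x_m$ be the cover of $\x$ formed by the pairs $(F,x)$ with $x\in C_F$ of type $3m$. By the Euclidean algorithm, $\slz$ is transitive on the points of order $m$ in $T$, so $G$ is transitive on $O_m$. For any $s\in O_m$, the map $(F,\phi)\mapsto(F,\phi(s))$ therefore sends $M$ onto $\x_m$. Hence \emph{$\x_m$ is connected}.

We use the following facts about the Weierstrass function $\wp$ and the discriminant $\Delta\ne0$ of a lattice $\Lambda$; see \cite[Chapter VI]{Silverman} and \cite[Chapter VII]{Serre}.
\begin{enumerate}
\item For nonzero $a,b\in\CC/\Lambda$, we have $\wp(a)=\wp(b)$ only if $a=\pm b$, and $\wp'(a)=0$ only if $2a=0$.
\item Multiplying both the lattice and the argument by $c\in\CC^\times$ multiplies $\wp$, $\wp'$ and $\Delta$ by $c^{-2}$, $c^{-3}$ and $c^{-12}$.
\item For $\Lambda=\ZZ+\tau\ZZ$, we have $\Delta=(2\pi)^{12}e^{2\pi i\tau}\prod_{r\ge1}(1-e^{2\pi ir\tau})^{24}$. So $\Delta$ winds once around $0$ as $\tau$ moves to $\tau+1$.
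\end{enumerate}

Now let $m\ge4$ and $(F,x)\in\x_m$. Identify $C_F$ with $\CC/\Lambda$ by a uniformization, and put
$$\xi=\frac{\wp(3x)-\wp(6x)}{\wp'(3x)}.$$
Since $3x$ has order at least 4, fact (1) shows that $\xi$ is finite and nonzero. For every $k\ge1$, the equation
\begin{equation}\label{roots}
u^k=\Delta\,\xi^{12+k}
\end{equation}
therefore has $k$ solutions $u\in\CC^\times$, and they point in $k$ different directions.

\begin{lem}\label{natural}
Regarded as tangent vectors to $C_F$ at $x$, the solutions of \eqref{roots} form a set that is independent of the uniformization and varies continuously with $(F,x)\in\x_m$.
\end{lem}
\begin{proof}
A change of uniformization has the form $z\mapsto cz+b$, with new lattice $c\Lambda$ and with $3b\in c\Lambda$. It multiplies $3x$ by $c$. By fact (2), it multiplies $\xi$ by $c$ and the right side of \eqref{roots} by $c^k$. So the solutions are multiplied by $c$, as the coordinates of tangent vectors must be. Continuity follows by computing with a local section of $M\to\x$.
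\end{proof}

\section{Proofs of Theorems \ref{connected} and \ref{general}}\label{flexible}

\subsection{Splitting the points of a torsion multisection}
Let $I$ and $(k_m)$ be as in Theorem \ref{general}, and put $N=3\prod_{m\in I}m$. Uniformize $C_F$ as $\CC/\Lambda$. The points of type $3m$ with $m\in I$ all lie in $\frac1N\Lambda/\Lambda$. Let $\epsilon$ be one third of the length of a shortest nonzero vector of $\frac1N\Lambda$. The closed discs of radius $\epsilon$ around these points are embedded and pairwise disjoint.

For each $m\in I$ and each point $x$ of type $3m$, keep $x$ if $k_m=1$. Otherwise $m\ge4$, and we replace $x$ by the $k_m$ points
$$x+\epsilon\,\frac{u}{|u|},\qquad\text{where $u$ solves \eqref{roots} with $k=k_m$}.$$
Let $\sigma(F)$ be the resulting set. By Lemma \ref{natural}, and because $\epsilon$ is continuous in $\Lambda$ and scales with it, $\sigma$ is a well-defined multisection of degree $n=9\sum_{m\in I}k_mJ_2(m)$. Every point of $\sigma(F)$ has a \emph{center} $x$ and a \emph{displacement}, which is the tangent vector $0$ or $\epsilon u/|u|$.

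\begin{prop}\label{not torsion}
$\sigma$ is homotopic to no torsion multisection.
\end{prop}
\begin{proof}
Suppose that $f_t:M\to U_n$ is an equivariant homotopy from $\sigma$ to a constant map with value $S$. By Proposition \ref{action}, $f_0$ lifts to $Z_n$, and hence so does the homotopy. We can thus write
$$f_t(\mu)=\{p_1(\mu,t),\dots,p_n(\mu,t)\}$$
with continuous maps $p_i$. Each $p_i(\cdot,1)$ is constant, since $M$ is connected.

Let $H\le\slz$ be the finite-index subgroup that fixes $S$ pointwise. For $A\in H$, the index $j$ with $p_j(A\mu,t)=Ap_i(\mu,t)$ is locally constant in $(\mu,t)$, and it equals $i$ at $t=1$. Hence
\begin{equation}\label{equivariant}
p_i(A\mu,t)=Ap_i(\mu,t)\qquad\text{for all }A\in H.
\end{equation}

The marking $\mu$ lets us read the center of $p_i(\mu,0)$ in $T$ and its displacement $d_i(\mu)$ in $\RR^2$. The center lies in a finite set, so it does not depend on $\mu$. By \eqref{equivariant}, $p_i(A\mu,0)$ and $p_i(\mu,0)$ are the same point of the same cubic, read in two markings. So $d_i(A\mu)=Ad_i(\mu)$ for $A\in H$.

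Since some $k_m>1$, there are $i\ne j$ with the same center. Lift the homotopy $p_i-p_j$ to $w_t:M\to\RR^2$, starting from $w_0=d_i-d_j$. For $A\in H$, the vector $w_t(A\mu)-Aw_t(\mu)$ lies in $\ZZ^2$ by \eqref{equivariant} and vanishes at $t=0$. So it vanishes for all $t$. Thus $w_1$, which is constant, is fixed by $H$. But $H$ contains positive powers of $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and of $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$, so $w_1=0$. Then $p_i=p_j$ at $t=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{connected}}
Take $I=\{m\}$ and $k_m=2$. In view of Proposition \ref{not torsion}, we only need to show that $\sigma$ is connected. Its associated cover is a double cover of the connected space $\x_m$, with fiber the two square roots of $\Delta\xi^{14}$.

Fix $\tau\in\HH$. For $t\in[0,1]$, take the Weierstrass cubic of the lattice $\ZZ+(\tau+t)\ZZ$, together with the point $x=1/(3m)$. The lattices at $t=0$ and $t=1$ are equal, so this is a loop in $\x_m$, along which $\Delta$ and $\xi$ trace loops in $\CC^\times$. By fact (3) of Section \ref{vectors}, $\Delta\xi^{14}$ has odd winding number. The loop therefore exchanges the two square roots, and the double cover is connected. \qed

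\subsection{Proof of Theorem \ref{general}}
The multisection $\sigma$ built from $I$ and $(k_m)$ has the required degree, and Proposition \ref{not torsion} applies to it. \qed

\end{document}
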